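\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{T}}
\newcommand{\RN}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
\textbf{A chessboard of inverse length scales with larger exponents for weak solutions of\\
the $3D$ Navier-Stokes equations, and its continuation through criticality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gibbon's chessboard bounds the time averages of $D_{n,m}=\|\nabla^{n}u\|_{2m}^{\alpha_{n,m}}$ by $Re^{3}$ for weak solutions of the $3D$ Navier-Stokes equations. We show that on every square $D_{n,m}$ can be replaced by $D_{n,m}^{1+c/\RN(t)}$, with a bound of the same order. Here $c>0$ is absolute and $\RN(t)$ is one plus a scale-invariant norm of $u$ at the single instant $t$. No bound on $\RN$ is assumed. The source of the gain is a weighted form of Leray's energy inequality, which also works where the known hierarchies degenerate. In four dimensions, and in three dimensions with dissipation $(-\Delta)^{5/6}$, it bounds the time average of $\log^{3}(1+D_{n,m})$ by $Re^{3}$. For exponents $s$ slightly below $5/6$, it shows that a given Sobolev norm can be infinite for at most a fraction $C(5-6s)^{3}(1+Re^{3})$ of the time.
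\end{abstract}

\section{\small Introduction}\label{intro}

How small the active scales of a Navier-Stokes flow can become is a question that, for weak solutions, has to be asked on average. Leray's energy inequality \cite{Leray} controls the time average of $\|\nabla u\|_{2}^{2}$. Foias, Guillop\'e and Temam \cite{FGT} derived from it averages of all higher derivatives, together with Tartar's bound on the average of $\|u\|_{\infty}$. Gibbon \cite{G18} collected such results into one estimate, labelled by the squares $(n,m)$ of a chessboard, and observed that doubling its exponent gives a condition for regularity.

Later work has enlarged the board. There are weak-type and Lorentz estimates at lower spatial integrability \cite{CV,VY,Yang}, and hierarchies for other dimensions and for fractional dissipation \cite{G20,BG,WWWZ}. On Gibbon's squares, as far as we know, the exponents have been raised only under additional hypotheses. The closest such result is Barker's \cite{Barker}: if $\|u(t)\|_{L^{3,\infty}}\leq M$ at all times up to a first singularity, then $\nabla u$ lies in $L^{2+c/M}$ in space-time, away from the initial time.

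This paper has two aims. In \S\ref{weak} we raise the exponent on every square, for every Leray-Hopf solution, by an amount that depends on the current state of the flow. In \S\ref{crit} we carry the chessboard to and past the critical cases at which the hierarchies of \cite{G20,BG,WWWZ} stop. The estimates there have no solution-dependent exponent. The proofs are in the appendices.

We use units in which $\nu=1$ and the periodic box is $[0,2\pi]^{d}$, with $d=3$ or $4$. Norms and inner products are normalized by volume. The equations are
\begin{equation}\label{NSE}
(\partial_{t}+u\cdot\nabla)u+(-\Delta)^{s}u=-\nabla p+f\,,\qquad \mathrm{div}\,u=0\,.
\end{equation}
Both $u$ and $f$ have zero mean. The force is steady and divergence-free, and its wavenumbers satisfy $|\xi|\leq N$; such forcing also underlies the Reynolds number bounds in \cite{DF,G18}. Put
\begin{equation}\label{db}
\delta=6s-d-2\,,\qquad b=d+2-4s\,,\qquad\mbox{so that}\quad b+\delta=2s\,.
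\end{equation}
The classical case is $d=3$, $s=1$, for which $b=\delta=1$.

A \emph{Leray-Hopf solution} is a weakly continuous distributional solution in $L^{\infty}_{t}L^{2}\cap L^{2}_{t,loc}H^{s}$ that obeys the energy inequality starting from $t=0$ and from almost every later time. It satisfies $\|u(t)\|_{2}\leq\|u_{0}\|_{2}+\|f\|_{2}$. Time averages and the Reynolds number are defined by
\[
\av{\cdot}=\frac{1}{T}\int_{0}^{T}\cdot\;dt\,,\qquad Re^{2}=\av{\|u\|_{2}^{2}}\,.
\]
Terms written $O(T^{-1})$ may depend on $u_{0}$, $f$, $n$ and $m$.

\section{\small Scale-by-scale Reynolds numbers and weak solutions}\label{weak}

\subsection{\small Scale-invariant quantities}

The squares of the chessboard carry the inverse lengths
\begin{equation}\label{Dnm}
D_{n,m}=\|\nabla^{n}u\|_{2m}^{\alpha_{n,m}}\,,\qquad \frac{1}{\alpha_{n,m}}=n+2s-1-\frac{d}{2m}\,.
\end{equation}
In the classical case $\alpha_{n,m}=2m/[2m(n+1)-3]$, and Theorem 1 of \cite{G18} reads
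\begin{equation}\label{old}
\av{D_{n,m}}\leq c_{n,m}Re^{3}+O(T^{-1})\,.
\end{equation}

Let $u_{\geq\kappa}$ be the part of $u$ with wavenumbers $|\xi|\geq\kappa$. For $j\geq0$, the energy and dissipation beyond wavenumber $2^{j}$, and the scale-invariant amplitude there, are
\begin{equation}\label{tails}
e_{j}=\|u_{\geq2^{j}}\|_{2}^{2}\,,\qquad \ve_{j}=\|(-\Delta)^{s/2}u_{\geq2^{j}}\|_{2}^{2}\,,\qquad r_{j}^{2}=2^{bj}e_{j}\,.
\end{equation}
Thus $e_{0}$ and $\ve_{0}$ are the total energy and dissipation. Larger eddies also move energy through the $j$th scale, so we include them in the Reynolds number $R_{j}$ of that scale:
\begin{equation}\label{Rj}
X_{j}=\sum_{l=0}^{j}2^{-\eta(j-l)}r_{l}^{2}\,,\qquad R_{j}=(1+X_{j})^{1/2}\,,\qquad \eta=\tfrac54\,.
\end{equation}
Heuristically, energy crossing this scale loses at least a fraction of order $1/R_{j}$ to viscosity. This suggests compensating for the accumulated losses by the weights
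\begin{equation}\label{WG}
W_{j}=\prod_{i<j}\Big(1+\frac{\gamma}{R_{i}}\Big)\,,\qquad G=\sum_{k\geq0}W_{k}\,(\ve_{k}-\ve_{k+1})\,,
\end{equation}
where $\gamma\in(0,\frac1{10}]$ is an absolute constant fixed in Appendix \ref{appA}. The weighted dissipation $G$ depends only on $u(t)$, and $G\geq\ve_{0}$.

\subsection{\small A hierarchy with larger exponents}

In the classical case define
\begin{equation}\label{calR}
\RN(t)=1+\sup_{\kappa\geq1}\kappa^{1/2}\|u_{\geq\kappa}(t)\|_{2}\;\leq\;1+\|u(t)\|_{\dot H^{1/2}}\,.
\end{equation}
The supremum is equivalent to the critical Besov norm $\dot B^{1/2}_{2,\infty}$. It is finite at almost every time.

\begin{theorem}\label{thm1}
Let $d=3$ and $s=1$, and put $c=\gamma/2$. Every Leray-Hopf solution satisfies
\begin{equation}\label{main1}
\av{G}\leq C_{N}(1+Re^{3})+O(T^{-1})
\end{equation}
and
\begin{equation}\label{main2}
\av{D_{n,m}^{\,1+c/\RN}}\leq C_{n,m,N}(1+Re^{3})+O(T^{-1})\,,
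\end{equation}
for (i) $n\geq1$ and $1\leq m\leq\infty$, and (ii) $n=0$ and $3\leq m\leq\infty$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c|c|c|c||}\hline
$(n,m)$ & Norm & Known exponent & Theorem \ref{thm1}\\\hline\hline
$(1,1)$ & $\|\nabla u\|_{2}$ & $2$ \cite{Leray} & $2(1+c/\RN)$\\\hline
$(0,\infty)$ & $\|u\|_{\infty}$ & $1$ (Tartar, in \cite{FGT}) & $1+c/\RN$\\\hline
$(n,1)$ & $\|\nabla^{n}u\|_{2}$ & $\frac{2}{2n-1}$ \cite{FGT} & $\frac{2}{2n-1}(1+c/\RN)$\\\hline
general & $\|\nabla^{n}u\|_{2m}$ & $\alpha_{n,m}$ \cite{G18} & $\alpha_{n,m}(1+c/\RN)$\\\hline
\end{tabular}
\caption{\scriptsize Powers whose time averages are $O(Re^{3})$ for $Re\geq1$. The constant $c$ is the same on all squares.}
\end{table}

\noindent\textbf{Remark 1:} For $Re\geq1$, (\ref{main2}) contains (\ref{old}). It does not follow from (\ref{old}) and the energy bounds. To see this, take a nonzero divergence-free $\phi\in C_{c}^{\infty}$, and let a field equal $2^{j}\phi(2^{j}x)$ on disjoint time intervals of lengths $2^{-j}j^{-2}$, and zero otherwise. Its energy is bounded and $D_{n,m}\sim2^{j}$ is integrable in time. But $\RN$ is bounded, so $D_{n,m}^{1+c/\RN}$ is not integrable.

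\smallskip\noindent\textbf{Remark 2:} Apart from the $O(T^{-1})$ term, (\ref{main2}) shows that for all $\lambda,M\geq1$ the fraction of time with $D_{n,m}>\lambda$ and $\RN\leq M$ is at most
\[
C(1+Re^{3})\,\lambda^{-1-c/M}\,,
\]
where (\ref{old}) gives only $\lambda^{-1}$. The constant is independent of $M$, and the solution is unrestricted at all other times. This is the difference from \cite{Barker}, which uses a weaker norm but needs it bounded on a whole time interval. Neither result contains the other.

\section{\small A contrast between subcritical and critical dissipation}\label{crit}

For $d=3$ and $\frac56<s<\frac54$, Boutros and Gibbon \cite{BG} proved that $D_{n,1}^{\delta}$ is integrable in time. Wang, Wei, Wu and Zhou \cite{WWWZ} added time derivatives in the same range. In \cite{G20}, where $s=1$, the corresponding power is $\delta=4-d$. These estimates become empty at $\delta=0$, that is, for $(d,s)=(3,\frac56)$ and $(4,1)$. Qualitative partial regularity is known in those cases \cite{JW,DD,Wu}, but we know of no analogue of (\ref{old}) for the higher derivatives.

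The function that replaces the power is the cube of
\begin{equation}\label{ell}
\ell_{\delta}(\lambda)=\int_{1}^{\lambda}\kappa^{\delta/3-1}\,d\kappa=\frac{3}{\delta}\big(\lambda^{\delta/3}-1\big)\,,\qquad \ell_{0}(\lambda)=\log\lambda\,.
\end{equation}
When $\delta<0$ it has the finite limit $\ell_{\delta}(\infty)=3/|\delta|$.

\begin{theorem}\label{thm2}
Let $d\in\{3,4\}$ and $-\gamma/2\leq\delta\leq1$. For $n\geq2$ and $1\leq m\leq\infty$, every Leray-Hopf solution satisfies
\begin{equation}\label{main3}
\av{\big[\ell_{\delta}(1+D_{n,m})\big]^{3}}\leq C_{n,m,N}(1+Re^{3})+O(T^{-1})\,,
\end{equation}
with $C_{n,m,N}$ independent of $\delta$. In particular:

(i) for the $4D$ Navier-Stokes equations, and for $d=3$ with $s=\frac56$,
\[
\av{\log^{3}(1+D_{n,m})}\leq C_{n,m,N}(1+Re^{3})+O(T^{-1})\,;
\]

(ii) for $-\gamma/2\leq\delta<0$, the fraction of $[0,T]$ on which $D_{n,m}=\infty$ is at most
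\[
C_{n,m,N}\,|\delta|^{3}(1+Re^{3})+O(T^{-1})\,.
\]
\end{theorem}

\noindent\textbf{Remark 1:} For $\delta>0$, (\ref{main3}) recovers the known power $D_{n,m}^{\delta}$ and shows how it turns into a logarithm as $\delta\to0$. At $\delta=0$ the mean of $\log(1+D_{n,m})$ is $O(1+Re)$. For small $\delta<0$, a given Sobolev norm is finite most of the time, provided $|\delta|(1+Re)$ is small and $T$ is large.

\smallskip\noindent\textbf{Remark 2:} The nonlinearity enters our proofs only through the shell inequalities (\ref{shell}) below, and these have simple steady profiles. Take $A$ large and $r_{j}=0$ for $j>Q$.
\begin{enumerate}
\item For $\delta=0$, let $r_{j}=A(Q-j)$ for $j\leq Q$. Then $\log D_{n,m}\sim Q\sim Re$.
\item In the classical case, let $r_{j}=A2^{(Q-j)/3}$ for $j\leq Q$. Then $D_{n,m}\sim2^{Q}\sim Re^{3}$ and $\RN\sim Re$.
\end{enumerate}
In both cases the right side of (\ref{shell}) is nonnegative for every $j\geq1$. So those inequalities alone can yield neither a power above the cube in Theorem \ref{thm2}(i), nor a fixed exponent above $1$ in (\ref{main2}). We do not claim that these profiles are realized by solutions of (\ref{NSE}).

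\section{\small Conclusion}

The energy inequality bounds the total dissipation, while (\ref{main1}) also accounts for the energy lost on the way to each scale. In the classical case this raises every exponent of the chessboard by the factor $1+c/\RN(t)$. The gain is small when $\RN$ is large. It does not reach the factor $2$ that suffices for regularity, and whether a fixed gain is possible is left open. At criticality the same losses accumulate over all the scales, and they produce a chessboard where the earlier estimates give none.

\appendix
\section{\small Appendix: The weighted energy inequality}\label{appA}

Several ingredients have precedents. The use of bounded functions of high norms goes back to \cite{FGT}, and the locality of the energy flux is as in \cite{CCFS}. Inequalities for tail energies are used in \cite{BMR}. The sequence $X_{j}$ is a frequency envelope in Tao's sense \cite{Tao}, and $2^{Q}$ below resembles the dissipation wavenumber of \cite{CS}. Absorbing the flux by a slowly growing weight is the small-exponent idea used in \cite{Barker}. The new ingredient is the functional (\ref{F}). It is monotone in the tail energies, which allows the weights to depend on the solution.

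\begin{proposition}\label{prop}
There is an absolute $\gamma\in(0,\frac1{10}]$ with the following property. Let $d\in\{3,4\}$, $-\gamma/2\leq\delta\leq1$ and $K\geq1$, and let $u$ be a Leray-Hopf solution. Put
\[
P(Q)=\sum_{0\leq j<Q}2^{\delta j}W_{j}R_{j}^{2}\,.
\]
Then there is a measurable function $Q(t)\in\{0,1,\dots,\infty\}$ such that
\begin{equation}\label{decay}
r_{k}^{2}\leq K^{-(k-Q)}\quad\mbox{for all }k\geq Q\mbox{, whenever }Q<\infty\,,
\end{equation}
and
\begin{equation}\label{GP}
\av{G+P(Q)}\leq C_{K,N}(1+Re^{3})+O(T^{-1})\,.
\end{equation}
\end{proposition}

In this appendix $C$ denotes absolute constants. Until $\gamma$ is fixed they are independent of $\gamma\leq\frac1{10}$. The constants $C_{*}$ may also depend on $K$ and $N$. In the stated range,
\begin{equation}\label{range}
1\leq b\leq3\,,\qquad 2s\leq3\,,\qquad 4s-2\geq\tfrac{19}{15}>\eta\,.
\end{equation}
We write $\Phi=\|f\|_{2}\|u\|_{2}$. Differential inequalities are meant in the sense of distributions in time.

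\subsection{\small Shell inequalities}

Fix $j\geq1$. Let $w=u_{\geq2^{j}}$, $v=u-w$ and $a=u-u_{\geq2^{j-1}}$. The field $v$ has finitely many modes, so its energy balance is an equality. Subtracting this balance from the energy inequality, and using $(u\cdot\nabla v,v)=0$, gives
\[
\tfrac12\dot e_{j}+\ve_{j}\leq(f,w)-(u\cdot\nabla v,w)\,.
\]
The wavenumbers of $a\cdot\nabla a$ are below $2^{j}$, so this term is orthogonal to $w$. Hence
\[
|(u\cdot\nabla v,w)|=\big|((u-a)\cdot\nabla v,w)+(a\cdot\nabla(v-a),w)\big|\leq2^{j+1}e_{j-1}\sum_{|\xi|<2^{j}}|\hat u_{\xi}|\,.
\]
Apply the Cauchy-Schwarz inequality first in each dyadic shell and then across the shells. Since $(d-b)/2=2s-1>\eta/2$,
\[
\sum_{|\xi|<2^{j}}|\hat u_{\xi}|\leq C\sum_{l<j}2^{(2s-1)l}r_{l}\leq C2^{(2s-1)j}X_{j-1}^{1/2}\,.
\]
Therefore
\begin{equation}\label{shell}
\frac{d}{dt}r_{j}^{2}\leq q_{j}:=-2^{bj+1}\ve_{j}+C2^{2sj}X_{j-1}^{1/2}r_{j-1}^{2}+\phi_{j}\,,
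\end{equation}
where $\phi_{j}=2^{bj+1}\Phi$ if $2^{j}\leq N$, and $\phi_{j}=0$ otherwise. With $r_{-1}=X_{-1}=0$, the case $j=0$ is the energy inequality itself.

For $l\leq j$ we have $X_{l}\leq2^{\eta(j-l)}X_{j}$. As $\eta/2<2s$, this gives $2^{2sl}X_{l-1}^{1/2}\leq C2^{2sj}X_{j}^{1/2}$. Also
\[
\sum_{l\leq j}2^{-\eta(j-l)}r_{l-1}^{2}=X_{j-1}\leq2^{\eta}X_{j}\,.
\]
Summing (\ref{shell}) as in (\ref{Rj}), and keeping only the last dissipation term, we obtain
\begin{equation}\label{Xdot}
\dot X_{j}\leq g_{j}:=-2^{bj+1}\ve_{j}+C2^{2sj}X_{j}^{3/2}+C_{*}\Phi\,.
\end{equation}

Now fix an integer $J\geq1$. For $0\leq j\leq J$ put
\[
Z_{j}=X_{j}+\sum_{j<k\leq J}K^{k-j}r_{k}^{2}\,,\qquad\mbox{so that}\qquad
\dot Z_{j}\leq h_{j}:=g_{j}+\sum_{j<k\leq J}K^{k-j}q_{k}\,.
\]
Choose $\zeta\in(0,\frac12]$ with $8CK(2\zeta)^{1/2}\leq1$, where $C$ is the constant in (\ref{shell}). Suppose that $Z_{j}\leq2\zeta$. Then $X_{k}\leq Z_{j}\leq2\zeta$ for $j\leq k\leq J$. Using $2^{bk}\ve_{k}\geq2^{2sk}r_{k}^{2}$, we find
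\[
\sum_{j<k\leq J}K^{k-j}q_{k}\leq2^{2sj}r_{j}^{2}-\sum_{j<k\leq J}K^{k-j}2^{2sk}r_{k}^{2}+C_{*}\Phi
\leq2^{2sj}(2X_{j}-Z_{j})+C_{*}\Phi\,.
\]
Since $X_{j}\leq1$ in this situation, it follows that
\begin{equation}\label{Zdot}
h_{j}\leq2^{2sj}(CX_{j}-Z_{j})+C_{*}\Phi\qquad\mbox{whenever }Z_{j}\leq2\zeta\,.
\end{equation}

\subsection{\small A monotone functional}

Take $\psi\in C^{1}[0,\infty)$ with $\psi(0)=0$ and $0\leq\psi'\leq1$, such that $\psi'=1$ on $[0,\zeta]$ and $\psi'=0$ on $[2\zeta,\infty)$. Then $0\leq\psi\leq1$. Define
\begin{equation}\label{F}
F=\sum_{j=0}^{J}2^{-bj}W_{j}\big(R_{j}+\psi(Z_{j})\big)\,,
\end{equation}
regarded as a function of the separate variables $X_{0},\dots,X_{J},Z_{0},\dots,Z_{J}$.

The sequence $e_{l}$ is nonincreasing, so $r_{l}^{2}\leq2^{b(l-i)}X_{i}$ for $l\geq i$. Hence $R_{j}\leq\sqrt2\,2^{b(j-i)/2}R_{i}$ for $j\geq i$. Also $W_{j}\leq(1.1)^{j-i}W_{i}$, and $1.1\cdot2^{-b/2}<0.8$. Thus
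\begin{equation}\label{geom}
\sum_{j=i}^{J}2^{-bj}W_{j}\big(R_{j}+\psi(Z_{j})\big)\leq C_{0}2^{-bi}W_{i}R_{i}\,,
\end{equation}
with $C_{0}$ absolute. In particular $0\leq F\leq C_{0}(1+\|u\|_{2})$, uniformly in $J$. Differentiation gives
\[
\frac{\partial F}{\partial X_{i}}=\frac{2^{-bi}W_{i}}{2R_{i}}-\frac{\gamma}{2R_{i}^{2}(R_{i}+\gamma)}\sum_{j=i+1}^{J}2^{-bj}W_{j}\big(R_{j}+\psi(Z_{j})\big)\,.
\]
By (\ref{geom}), the second term is at most half the first if $\gamma C_{0}\leq\frac12$. Under this condition,
\begin{equation}\label{grad}
\frac{2^{-bi}W_{i}}{4R_{i}}\leq\frac{\partial F}{\partial X_{i}}\leq\frac{2^{-bi}W_{i}}{2R_{i}}\,,\qquad
\frac{\partial F}{\partial Z_{i}}=2^{-bi}W_{i}\psi'(Z_{i})\geq0\,.
\end{equation}
These signs allow us to use the chain rule for weak solutions:
\begin{equation}\label{chain}
\dot F\leq\sum_{j=0}^{J}\Big(\frac{\partial F}{\partial X_{j}}\,g_{j}+\frac{\partial F}{\partial Z_{j}}\,h_{j}\Big)\,.
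\end{equation}
To justify this, mollify $e_{0},\dots,e_{J}$ in time. They remain nonnegative and nonincreasing in $j$, so (\ref{grad}) still holds. The variables $X_{j}$ and $Z_{j}$ are linear in the $e_{l}$, so (\ref{chain}) holds for the mollified quantities, with $g_{j}$ and $h_{j}$ mollified. As the mollification is removed, $F$ and its partial derivatives converge boundedly almost everywhere, while the mollified $g_{j},h_{j}$ converge in $L^{1}_{loc}$. This proves (\ref{chain}).

\subsection{\small Absorption of the flux}

Set
\[
G_{J}=\sum_{k\geq0}W_{\min(k,J)}(\ve_{k}-\ve_{k+1})\,,\qquad
S_{J}=\sum_{j\leq J}2^{\delta j}W_{j}X_{j}\,,\qquad
H_{J}=\sum_{j\leq J}2^{\delta j}W_{j}\psi'(Z_{j})Z_{j}\,.
\]
Insert (\ref{Xdot}), (\ref{Zdot}) and (\ref{grad}) into (\ref{chain}). Since $X_{j}^{1/2}\leq R_{j}$ and $\sum_{j}2^{-bj}W_{j}\leq3$, the result is
\begin{equation}\label{Fdot}
\dot F\leq-\frac12\sum_{j\leq J}\frac{W_{j}\ve_{j}}{R_{j}}+CS_{J}-H_{J}+C_{*}\Phi\,.
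\end{equation}
We compare the first two terms on the right with $G_{J}$. Summation by parts gives
\begin{equation}\label{parts}
G_{J}=\ve_{0}+\sum_{j<J}(W_{j+1}-W_{j})\ve_{j+1}\leq\ve_{0}+\gamma\sum_{j\leq J}\frac{W_{j}\ve_{j}}{R_{j}}\,.
\end{equation}
Next, $1.1\cdot2^{\delta-\eta}\leq1.1\cdot2^{-1/4}<1$. Exchanging the sums in $S_{J}$ therefore gives
\begin{equation}\label{SG}
S_{J}\leq C\sum_{l\leq J}W_{l}2^{2sl}e_{l}\leq C\sum_{l\leq J}W_{l}\sum_{k\geq l}2^{-2s(k-l)}(\ve_{k}-\ve_{k+1})\leq CG_{J}\,,
\end{equation}
where the last step uses $W_{l}\leq W_{\min(k,J)}$. By (\ref{parts}) and (\ref{SG}), inequality (\ref{Fdot}) becomes
\[
\dot F+\Big(\frac{1}{2\gamma}-C_{1}\Big)G_{J}+H_{J}\leq\frac{\ve_{0}}{2\gamma}+C_{*}\Phi\,,
\]
with $C_{1}$ absolute. We now fix
\[
\gamma=\min\Big\{\frac{1}{10}\,,\ \frac{1}{2C_{0}}\,,\ \frac{1}{2(C_{1}+1)}\Big\}\,,
\]
which is independent of $K$, $N$, $J$ and $\delta$. Integrating in time and using the bound on $F$, we get, uniformly in $J$,
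\begin{equation}\label{GH}
\av{G_{J}+H_{J}}\leq C_{*}\av{\ve_{0}+\Phi}+O(T^{-1})\,.
\end{equation}

The right side is estimated as in Doering and Foias \cite{DF}. Testing (\ref{NSE}) with $f$ gives
\[
\|f\|_{2}^{2}=\av{(u,(-\Delta)^{s}f)-(u\cdot\nabla f,u)}+T^{-1}(u(T)-u_{0},f)\,.
\]
Because $f$ is band-limited, this implies $\|f\|_{2}\leq C_{N}(Re+Re^{2})+O(T^{-1})$. Moreover $\av{\Phi}\leq\|f\|_{2}Re$, and the energy inequality gives $\av{\ve_{0}}\leq\av{\Phi}+O(T^{-1})$. Hence
\begin{equation}\label{DFb}
\av{\ve_{0}+\Phi}\leq C_{N}(1+Re^{3})+O(T^{-1})\,.
\end{equation}

\subsection{\small The last active scale}

Let $Q_{J}(t)$ be the least $j\leq J$ with $Z_{j}\leq\zeta$, and put $Q_{J}=J$ if there is none. Write $q=Q_{J}$ for short. We claim that
\begin{equation}\label{WQ}
2^{\delta q}W_{q}\leq1+C_{*}(H_{J}+S_{J})\,.
\end{equation}
This is trivial if $q=0$. If $q=J$ and $Z_{J}=X_{J}>\zeta$, the left side is at most $S_{J}/\zeta$. In the remaining case $Z_{q}\leq\zeta<Z_{q-1}$, and
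\[
Z_{q-1}=X_{q-1}+Kr_{q}^{2}+K(Z_{q}-X_{q})\leq(K+3)Z_{q}\,.
\]
Then $\psi'(Z_{q})Z_{q}\geq\zeta/(K+3)$, so the left side of (\ref{WQ}) is at most $(K+3)H_{J}/\zeta$. This proves the claim.

Let $U=\sum_{j<q}2^{\delta j}W_{j}$, so that $P(q)\leq U+S_{J}$. We have $1\leq X_{j}+1/R_{j}$ and $\gamma W_{j}/R_{j}=W_{j+1}-W_{j}$. Therefore
\[
U\leq S_{J}+\frac1\gamma\sum_{j<q}2^{\delta j}(W_{j+1}-W_{j})
\leq S_{J}+\frac{2^{-\delta}-1}{\gamma}\,U+\frac{2^{-\delta}}{\gamma}\,2^{\delta q}W_{q}\,.
\]
For $\delta\geq-\gamma/2$ we have $2^{-\delta}-1\leq\gamma/2$, so the term containing $U$ can be absorbed. With (\ref{SG}) and (\ref{WQ}), this yields
\begin{equation}\label{PJ}
P(Q_{J})\leq C_{*}(1+G_{J}+H_{J})\,.
\end{equation}

Finally, put $Q=\liminf_{J\to\infty}Q_{J}$. Since $P$ is increasing, $P(Q)=\liminf_{J}P(Q_{J})$. Also $G_{J}\uparrow G$. Fatou's lemma, together with (\ref{GH}), (\ref{DFb}) and (\ref{PJ}), gives (\ref{GP}). If $Q<\infty$, then $Q_{J}=Q<J$ for infinitely many $J$. For each such $J$ we have $Z_{Q}\leq\zeta<1$, and so $K^{k-Q}r_{k}^{2}\leq1$ for $Q\leq k\leq J$. This gives (\ref{decay}). \hfill$\blacksquare$

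\section{\small Appendix: Proof of Theorem \ref{thm1}}\label{appB}

In this appendix and the next, constants may depend on $n$ and $m$. Inequality (\ref{main1}) is part of Proposition \ref{prop} with $K=1$. For the remaining statements take $K=4^{n+3}$, and write $\sigma=1/\alpha_{n,m}$ and $P=P(Q)$.

\subsection{\small A bound at fixed time}

This step applies to all the values of $(d,s)$ in Proposition \ref{prop}. Suppose that $Q<\infty$, $\sigma\geq\frac12$ and $\sigma>\delta/2$. Let $u_{k}$ be the part of $u$ with $2^{k}\leq|\xi|<2^{k+1}$. Bernstein's inequality and (\ref{decay}) give
\[
\|\nabla^{n}u_{k}\|_{2m}\leq C2^{\sigma k}\,2^{bk/2}\|u_{k}\|_{2}\leq C2^{\sigma k}\times
\begin{cases}2^{-\delta k/2}\ve_{0}^{1/2}&(k<Q)\,,\\[2pt] 2^{-(n+3)(k-Q)}&(k\geq Q)\,.\end{cases}
\]
Both series are geometric, because $\delta/2<\sigma\leq n+2$. Summing them gives
\[
\|\nabla^{n}u\|_{2m}\leq C2^{\sigma Q}\big(1+2^{-\delta Q}\ve_{0}\big)^{1/2}\,.
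\]
Since $2\sigma\geq1$, we conclude that
\begin{equation}\label{DQ}
1+D_{n,m}\leq C2^{Q}\big(1+2^{-\delta Q}\ve_{0}\big)\,.
\end{equation}

\subsection{\small The gain in the exponent}

Now let $d=3$ and $s=1$. Then $P(\infty)=\infty$, so $Q<\infty$ at almost every time, by (\ref{GP}). On every square in Theorem \ref{thm1},
\begin{equation}\label{DQ3}
D_{n,m}\leq C(2^{Q}+\ve_{0})\,.
\end{equation}
For $\sigma>\frac12$ this is (\ref{DQ}). The only other squares are $(1,1)$ and $(0,3)$. On these $D_{n,m}\leq C\ve_{0}$, by definition and by Sobolev's inequality respectively.

Fix a time at which $G$ and $P$ are finite, and put $\beta=\gamma/(2\RN)\leq\frac1{20}$. By (\ref{Rj}) and (\ref{calR}), $R_{j}\leq2\RN$ for all $j$. Hence $W_{j}\geq(1+\beta)^{j}\geq2^{\beta j}$, and so
\begin{equation}\label{gain1}
2^{(1+\beta)Q}\leq2^{Q}W_{Q}\leq1+4P\,.
\end{equation}
To treat $\ve_{0}$, note that $\ve_{k}-\ve_{k+1}\leq4^{k+1}e_{k}\leq4\cdot2^{k}\RN^{2}$, and that $\ve_{j}\leq G/W_{j}$. Thus, for every $j\geq0$,
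\[
\ve_{0}\leq4\cdot2^{j}\RN^{2}+2^{-\beta j}G\,.
\]
If $\ve_{0}\geq8\RN^{2}$, take the largest $j$ with $8\cdot2^{j}\RN^{2}\leq\ve_{0}$. Then $\ve_{0}\leq2\cdot2^{-\beta j}G$ and $2^{j}>\ve_{0}/(16\RN^{2})$, so that
\[
\ve_{0}^{1+\beta}\leq2\,(16\RN^{2})^{\beta}\,G\,.
\]
If $\ve_{0}<8\RN^{2}$, the same bound holds because $\ve_{0}\leq G$. Now $16^{\beta}\leq2$ and $\RN^{2\beta}=\RN^{\gamma/\RN}\leq2$. Therefore
\begin{equation}\label{gain2}
\ve_{0}^{1+\beta}\leq8G\,.
\end{equation}
Combining (\ref{DQ3}), (\ref{gain1}) and (\ref{gain2}) gives $D_{n,m}^{1+\beta}\leq C(1+G+P)$ at almost every time. Averaging and using (\ref{GP}) proves (\ref{main2}). \hfill$\blacksquare$

\section{\small Appendix: Proof of Theorem \ref{thm2}}\label{appC}

For $0\leq\theta\leq\frac1{10}$ we have $1-(1+\theta)^{-1/2}\geq\theta/4$. Taking $\theta=\gamma/R_{j}$ gives a telescoping sum:
\[
\sum_{j\geq0}\big(W_{j}R_{j}^{2}\big)^{-1/2}\leq\frac4\gamma\sum_{j\geq0}\big(W_{j}^{-1/2}-W_{j+1}^{-1/2}\big)\leq\frac4\gamma\,.
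\]
By H\"older's inequality, whether or not $Q$ is finite,
\begin{equation}\label{cube}
\ell_{\delta}(2^{Q})\leq\sum_{j<Q}2^{\delta j/3}
\leq\Big(\sum_{j<Q}2^{\delta j}W_{j}R_{j}^{2}\Big)^{1/3}\Big(\sum_{j<Q}\big(W_{j}R_{j}^{2}\big)^{-1/2}\Big)^{2/3}\leq CP^{1/3}\,.
\end{equation}
If $Q=\infty$, this already bounds $\ell_{\delta}(1+D_{n,m})$, because $\ell_{\delta}$ is increasing.

Suppose that $Q<\infty$. For $n\geq2$ and $m\geq1$ we have $\sigma\geq1+\delta/3$. Hence $\sigma>\frac12$ and $\sigma-\delta/2\geq\frac56$, so (\ref{DQ}) holds with a constant independent of $\delta$. Write it as $1+D_{n,m}\leq2^{Q}Y$, with $Y=C(1+2^{-\delta Q}\ve_{0})\geq1$. From (\ref{ell}),
\[
\ell_{\delta}(2^{Q}Y)=\ell_{\delta}(2^{Q})+2^{\delta Q/3}\ell_{\delta}(Y)\,,\qquad \ell_{\delta}(Y)\leq\ell_{1}(Y)\leq3Y^{1/3}\,.
\]
Since $2^{\delta Q}\leq1+2P$ and $\ve_{0}\leq G$, inequality (\ref{cube}) gives
\[
\big[\ell_{\delta}(1+D_{n,m})\big]^{3}\leq C\big(P+2^{\delta Q}+\ve_{0}\big)\leq C(1+P+G)\,.
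\]
Averaging and using (\ref{GP}) proves (\ref{main3}). Statement (i) is the case $\delta=0$. Statement (ii) follows because the integrand in (\ref{main3}) equals $27/|\delta|^{3}$ wherever $D_{n,m}=\infty$. \hfill$\blacksquare$

\end{document}
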